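\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate,1]{label=(\roman*),leftmargin=0.9cm}

\newcommand{\LL}{\mathrm{L}}
\newcommand{\VV}{\mathrm{V}}
\newcommand{\HH}[1]{\mathrm{H}(#1)}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\PFA}{\mathrm{PFA}}
\newcommand{\SPFA}{\mathrm{SPFA}}
\newcommand{\BPFA}{\mathrm{BPFA}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\cc}{\textup{-c.c.}}
\newcommand{\pres}{\textup{-preserving}}
\newcommand{\lnk}{\textup{-linked}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rep}{\mathrm{rep}}
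\newcommand{\Refl}{\mathrm{Refl}}
\newcommand{\gp}[2]{{\prec}#1,#2{\succ}}
\newcommand{\CCC}{\mathbb{C}}
\newcommand{\DDD}{\mathbb{D}}
\newcommand{\PPP}{\mathbb{P}}
\newcommand{\QQQ}{\mathbb{Q}}
\newcommand{\SSS}{\mathbb{S}}

\title{Shrewdness, fragments of PFA and indestructible weak compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Neeman and Schimmerling used a $\Sigma^2_2$-indescribable cardinal to force the Proper Forcing Axiom for partial orders with the $\cont^+$-chain condition. Hamkins and Johnstone used a strongly unfoldable cardinal to force it for partial orders that preserve $\cont^+$. We prove that both hypotheses are optimal: the first axiom makes $\omega_2$ a $\Sigma^2_2$-indescribable cardinal in $\LL$, and the second makes it strongly unfoldable in $\LL$. The proofs combine L\"ucke's identification of strong unfoldability with shrewdness and a forcing that turns $\Sigma_2$-statements about $\LL$ into $\Pi_1$-statements about subsets of a cardinal $\mu$ without collapsing $\mu^+$. The same forcing shows that a weakly compact cardinal $\kappa$ indestructible by ${<}\kappa$-closed, $\kappa^+$-preserving forcing is equiconsistent with a strongly unfoldable cardinal.
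\end{abstract}

\maketitle

\section{Introduction}

Several natural fragments of the \emph{Proper Forcing Axiom} can be forced over $\LL$, and one can therefore hope to compute their consistency strength exactly. We do this for two fragments whose known upper and lower bounds did not match. We write $\cont$ for $2^{\aleph_0}$.

\begin{definition}
For a class $\Gamma$ of partial orders, $\PFA(\Gamma)$ states that for every proper $\PPP\in\Gamma$ and every family of $\aleph_1$ dense subsets of $\PPP$, some filter on $\PPP$ meets all sets in the family. The axiom $\SPFA(\Gamma)$ is the same statement for semiproper partial orders.
\end{definition}

A partial order is \emph{$\lambda$-linked} if it is a union of $\lambda$ sets of pairwise compatible conditions, and \emph{$\lambda$-preserving} if it forces that $\lambda$ remains a cardinal. Thus
\[
\PFA(\cont^+\pres)\ \Longrightarrow\ \PFA(\cont^+\cc)\ \Longrightarrow\ \PFA(\cont\lnk).
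\]
The last two axioms were studied by Neeman and Schimmerling \cite{NS} in terms of the following large cardinals.

\begin{definition}
An inaccessible cardinal $\kappa$ is \emph{$\Sigma^2_2$-indescribable} if for every first-order formula $\varphi(v)$ and every $R\subseteq\HH{\kappa}$ satisfying
\begin{equation}\label{eq:S22}
\exists X\subseteq\HH{\kappa^+}\ \forall Y\subseteq\HH{\kappa^+}\quad\langle\HH{\kappa^+},\in,X,Y\rangle\models\varphi(R),
\end{equation}
there is a cardinal $\alpha<\kappa$ such that \eqref{eq:S22} holds with $\alpha$ and $R\cap\HH{\alpha}$ in place of $\kappa$ and $R$. Omitting $Y$ gives \emph{$\Sigma^2_1$-indescribability}.
\end{definition}

By \cite{NS}, the axiom $\SPFA(\cont\lnk)$ is consistent relative to a $\Sigma^2_1$-indescribable cardinal, and $\SPFA(\cont^+\cc)$ is consistent relative to a $\Sigma^2_2$-indescribable cardinal.\footnote{This is the case $\theta=\cont$ of their bounds for $\SPFA(\theta^+\cc)$. The abstract of \cite{NS} prints this case without the superscript.} Neeman \cite{Ne} showed that the first bound is optimal, by proving that $\PFA(\cont\lnk)$ yields a $\Sigma^2_1$-indescribable cardinal in $\LL$. This left open whether the second bound is optimal. To our knowledge, Neeman's theorem has remained the best lower bound for both $\PFA(\cont^+\cc)$ and $\PFA(\cont^+\pres)$. Our first result closes the gap for the chain condition.

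\begin{theorem}\label{thm:cc}
If $\PFA(\cont^+\cc)$ holds, then $\omega_2$ is $\Sigma^2_2$-indescribable in $\LL$. Hence both $\PFA(\cont^+\cc)$ and $\SPFA(\cont^+\cc)$ are equiconsistent with the existence of a $\Sigma^2_2$-indescribable cardinal.
\end{theorem}

The second problem concerns a stronger notion, which also relativizes to $\LL$.

\begin{definition}[Villaveces \cite{Vi}]
Let $\kappa$ be inaccessible. Call a transitive model $M$ of $\ZF^-$ a \emph{$\kappa$-model} if $|M|=\kappa\in M$ and ${}^{{<}\kappa}M\subseteq M$. Then $\kappa$ is \emph{strongly unfoldable} if, for each ordinal $\lambda$, each $\kappa$-model admits an elementary embedding $j$ with critical point $\kappa$ into a transitive superset of $\VV_\lambda$ such that $j(\kappa)\geq\lambda$.
\end{definition}

Hamkins and Johnstone \cite{HJ1} proved that if $\kappa$ is strongly unfoldable and $0^\#$ does not exist, then some forcing extension satisfies $\cont=\kappa=\aleph_2$ together with
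\[
\SPFA(\aleph_2\pres)+\SPFA(\aleph_3\pres)+\SPFA_{\aleph_2}.
\]
The last axiom is the bounded version of $\SPFA$ for antichains of size at most $\aleph_2$. By a theorem of Miyamoto \cite{Mi}, it already has the strength of a strongly unfoldable cardinal, so the conjunction has exactly this strength. The strength of the cardinal preserving fragments on their own was left open. The usual lower bound arguments for bounded forcing axioms do not apply to them, because these arguments collapse arbitrarily large cardinals to $\omega_1$.

\begin{theorem}\label{thm:pres}
If $\PFA(\cont^+\pres)$ holds, then $\omega_2$ is strongly unfoldable in $\LL$. Hence this axiom and the theories
\[
\PFA(\aleph_3\pres)+\cont=\aleph_2\quad\text{and}\quad\SPFA(\aleph_3\pres)+\cont=\aleph_2
\]
are all equiconsistent with the existence of a strongly unfoldable cardinal.
\end{theorem}

Strongly unfoldable cardinals are totally indescribable, and every $\Sigma^2_2$-indescribable cardinal has $\Sigma^2_1$-indescribable cardinals below it. The three fragments in the first display above therefore have three different consistency strengths.

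We do not know whether the assumption $\cont=\aleph_2$ can be dropped in Theorem \ref{thm:pres}. It would be redundant if $\PFA$ for cardinal preserving partial orders implied $\cont=\aleph_2$, which is a question of Asper\'o and Golshani \cite{AG}. For $\PFA(\aleph_2\pres)$, we observe in Proposition \ref{prop:aleph2} that less than a Mahlo cardinal suffices, but we do not determine its exact strength.

The idea behind our proofs comes from work of L\"ucke \cite{Lu}, who showed that the embeddings defining strong unfoldability can be traded for the reflection of single statements.

\begin{definition}[Rathjen \cite{Ra}]
A cardinal $\kappa$ is \emph{shrewd} if, whenever $\gamma>\kappa$, $R\subseteq\VV_\kappa$ and $\VV_\gamma\models\varphi(R,\kappa)$, we have $\VV_\beta\models\varphi(R\cap\VV_\alpha,\alpha)$ for some $\alpha<\beta<\kappa$.
\end{definition}

\begin{theorem}[L\"ucke \cite{Lu}]\label{thm:Lu}
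The shrewd cardinals are exactly the strongly unfoldable cardinals.
\end{theorem}

It is thus enough to reflect one $\Sigma_2$-statement about one subset of $\kappa$ at a time (Section \ref{sec:shrewd}). We achieve this without collapsing the witness of the statement to $\omega_1$. Instead, we collapse it only to size $\cont^+$. A specializing function for a coherent sequence of potential counterexamples then certifies that it is a true witness (Section \ref{sec:coherent}). Next, we code the witness and its certificate into a subset of $\omega_1$, in such a way that a $\Pi_1$-statement guarantees the success of the decoding (Section \ref{sec:down}). Finally, a forcing axiom reflects this $\Pi_1$-statement (Section \ref{sec:PFA}).

The components of this argument have classical sources. The coherent sequences are built from Skolem hulls, as in Jensen's work \cite{Je}. Obtaining lower bounds for forcing axioms by specializing such sequences goes back to Todor\v{c}evi\'{c} \cite{To1}; see also \cite{GS,Mi}. The coding is a form of the almost disjoint coding of Jensen and Solovay \cite{JS}, and expressing a global fact about $\LL$ by a local property of a code is the idea of David's trick \cite{Da}. Our contribution is Theorem \ref{thm:down}, which performs this localization with the $\mu^+$-chain condition over an arbitrary model of $\mu^{{<}\mu}=\mu$. It needs no fine structure, no covering lemma and no reshaping forcing.

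In Section \ref{sec:wc}, we apply the same theorem to indestructibility. Extending \cite{Jo}, Hamkins and Johnstone \cite{HJ2} showed that the strong unfoldability of a cardinal $\kappa$ can be made indestructible by all ${<}\kappa$-closed, $\kappa^+$-preserving forcing. Their hypothesis turns out to be necessary even if one only wants to preserve weak compactness.

\begin{theorem}\label{thm:wc}
Let $\kappa$ be a weakly compact cardinal.
\begin{enumerate}
\item If every ${<}\kappa$-directed closed partial order with the $\kappa^+$-chain condition preserves the weak compactness of $\kappa$, then $\kappa$ is $\Sigma^2_2$-indescribable in $\LL$.
\item If every ${<}\kappa$-directed closed, $\kappa^+$-preserving partial order preserves the weak compactness of $\kappa$, then $\kappa$ is strongly unfoldable in $\LL$.
\end{enumerate}
Hence the existence of a weakly compact cardinal $\kappa$ that is indestructible by all ${<}\kappa$-closed, $\kappa^+$-preserving forcing is equiconsistent with the existence of a strongly unfoldable cardinal.
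\end{theorem}

The upper bounds in these three theorems are the results of \cite{NS,HJ1,HJ2} quoted above. The rest of the paper proves the lower bounds.

\section{Shrewdness as a reflection property}\label{sec:shrewd}

We first isolate the property that all our lower bound proofs will verify. Inner models are always models of $\ZFC$. We say that a statement is $\Sigma_1$ or $\Pi_1$ if $\ZFC$ proves it equivalent to a formula of this form.

\begin{definition}
For ordinals $\kappa<\theta$, let $\Refl(\kappa,\theta)$ be the following assertion: if $\psi(v_0,v_1,v_2)$ is a $\Pi_1$-formula, $A,x\in\LL_\theta$, $A\subseteq\kappa$ and $\LL\models\psi(\kappa,A,x)$, then there are $\alpha<\kappa$ and $\bar{x}\in\LL_\kappa$ with $\LL\models\psi(\alpha,A\cap\alpha,\bar{x})$.\footnote{This may be read as a scheme. Only the two formulas in the proof of Lemma \ref{lem:refl} are needed.}
\end{definition}

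\begin{lemma}\label{lem:refl}
Let $\kappa$ be inaccessible in $\LL$.
\begin{enumerate}
\item If $\Refl(\kappa,\theta)$ holds whenever $\kappa<\theta<(\kappa^{++})^\LL$, then $\kappa$ is $\Sigma^2_2$-indescribable in $\LL$.
\item If $\Refl(\kappa,\theta)$ holds for all $\theta>\kappa$, then $\kappa$ is strongly unfoldable in $\LL$.
\end{enumerate}
\end{lemma}

\begin{proof}
Work in $\LL$. If $\alpha$ is inaccessible, then $\LL_\alpha=\VV_\alpha=\HH{\alpha}$, and $<_\LL$ orders this set in type $\alpha$. Given a formula $\varphi$ and $R\subseteq\VV_\kappa$, let $A\subseteq\kappa$ be the set of $<_\LL$-positions of the elements of $(\{0\}\times R)\cup\{\langle1,\ulcorner\varphi\urcorner\rangle\}$. For inaccessible $\alpha\leq\kappa$, we can read off $\varphi$ and $R\cap\VV_\alpha$ from $\alpha$ and $A\cap\alpha$ in a uniform $\Delta_1$ way. Below, $\varphi'$ and $R'$ denote the objects read off from $\alpha$ and $A'$.

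(i) Suppose that \eqref{eq:S22} holds. Let $\psi(\alpha,A',x)$ state the following:
\begin{itemize}
\item $\alpha$ is inaccessible.
\item $x=\langle\LL_\lambda,X\rangle$, where $\lambda$ is a cardinal, $\alpha$ is the largest cardinal of $\LL_\lambda$ and $X\subseteq\LL_\lambda$.
\item $\langle\LL_\lambda,\in,X,Y\rangle\models\varphi'(R')$ for all $Y\subseteq\LL_\lambda$.
\end{itemize}
This statement is $\Pi_1$, and it implies $\LL_\lambda=\HH{\alpha^+}$. By \eqref{eq:S22}, we have $\psi(\kappa,A,x)$ for some $x\in\LL_{\kappa^{++}}$. Our assumption yields $\alpha<\kappa$ and $\bar{x}$ with $\psi(\alpha,A\cap\alpha,\bar{x})$. Then \eqref{eq:S22} holds for $\alpha$ and $R\cap\HH{\alpha}$.

(ii) Suppose that $\gamma>\kappa$ and $\VV_\gamma\models\varphi(R,\kappa)$. Let $\psi(\alpha,A',x)$ state that $\alpha$ is inaccessible and that $x=\langle\VV_\xi\mid\xi\leq\beta\rangle$ for some $\beta>\alpha$ with $\VV_\beta\models\varphi'(R',\alpha)$. This is $\Pi_1$, because the power set operation has a $\Pi_1$-definition. Our assumption yields $\alpha<\kappa$ and $\bar{x}\in\LL_\kappa$ with $\psi(\alpha,A\cap\alpha,\bar{x})$. The corresponding $\beta$ satisfies $\alpha<\beta<\kappa$ and $\VV_\beta\models\varphi(R\cap\VV_\alpha,\alpha)$. So $\kappa$ is shrewd, and Theorem \ref{thm:Lu} applies.
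\end{proof}

\section{Coherent sequences of counterexamples}\label{sec:coherent}

Throughout this section, we fix a formula $\pi(v_0,v_1,v_2)$ that is literally $\Pi_1$, an infinite cardinal $\mu$ and a set $B$ of ordinals. Our aim is to witness the truth of $\pi(\mu,\mu^+,B\cap\mu^+)$ in $\LL[B\cap\mu^+]$ by a function from $\mu^+$ to $\mu$.

\begin{definition}
An ordinal $\beta>\mu$ is \emph{good for $B$} if $\LL[B\cap\beta]\models\pi(\mu,\beta,B\cap\beta)$, and \emph{bad} otherwise. For bad $\beta$, we define the following objects.
\begin{enumerate}
\item $M_\beta=\LL_\gamma[B\cap\beta]$, where $\gamma>\beta$ is least such that this set is a model of $\ZF^-+\neg\pi(\mu,\beta,B\cap\beta)$.
\item For $\xi\leq\beta$, the set $H_\beta(\xi)$ consists of the elements of $M_\beta$ that are definable in $M_\beta$ from parameters in $\xi\cup\{\beta,B\cap\beta\}$.
\item $C_\beta=\{\alpha\mid\mu<\alpha<\beta\text{ and }H_\beta(\alpha)\cap\beta=\alpha\}$.
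\end{enumerate}
For all other ordinals $\beta$, we set $C_\beta=\emptyset$.
\end{definition}

The model $M_\beta$ exists because $\neg\pi$ is $\Sigma_1$. It has a well-ordering definable from $B\cap\beta$, so each $H_\beta(\xi)$ is an elementary submodel of $M_\beta$. The set $C_\beta$ depends only on $\mu$, $\beta$ and $B\cap\beta$. It is computed in the same way in all inner models and forcing extensions containing $B\cap\beta$, and the statement $\alpha\in C_\beta$ is $\Sigma_1$ in $\mu$, $\alpha$, $\beta$ and $B$.

\begin{lemma}\label{lem:coherent}
\begin{enumerate}
\item Each $C_\beta$ is closed in $\beta$, and $C_\alpha=C_\beta\cap\alpha$ for all $\alpha\in C_\beta$.
\item If $\beta$ is bad and $\beta$ is regular in an inner model $N$ containing $B\cap\beta$, then $C_\beta$ belongs to $N$ and is unbounded in $\beta$.
\item If $\nu>\mu$ is a good regular cardinal, then there is no unbounded $T\subseteq\nu$ such that $\alpha\in C_\beta$ for all $\alpha<\beta$ in $T$.
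\end{enumerate}
\end{lemma}

\begin{proof}
(i) The hulls $H_\beta(\xi)$ increase continuously with $\xi$, so $C_\beta$ is closed. Let $\alpha\in C_\beta$. The transitive collapse of $H_\beta(\alpha)$ fixes the ordinals below $\alpha$, including $\mu$, and it sends $\beta$ to $\alpha$ and $B\cap\beta$ to $B\cap\alpha$. By condensation, its range is a level of $\LL[B\cap\alpha]$. By elementarity, this is the least level above $\alpha$ that satisfies $\ZF^-+\neg\pi(\mu,\alpha,B\cap\alpha)$. Hence $\alpha$ is bad and this level is $M_\alpha$.

Inverting the collapse gives an elementary embedding $j_{\alpha\beta}\colon M_\alpha\to M_\beta$ with
\begin{equation}\label{eq:emb}
j_{\alpha\beta}\restriction\alpha=\id_\alpha,\qquad j_{\alpha\beta}(\alpha)=\beta,\qquad j_{\alpha\beta}(B\cap\alpha)=B\cap\beta.
\end{equation}
For $\xi\leq\alpha$, we have $j_{\alpha\beta}[H_\alpha(\xi)]=H_\beta(\xi)$, and so $H_\alpha(\xi)\cap\alpha=H_\beta(\xi)\cap\beta$. This gives $C_\alpha=C_\beta\cap\alpha$. Taking $\xi=\alpha$ also shows that $M_\alpha=H_\alpha(\alpha)$. Thus $j_{\alpha\beta}$ is the only elementary embedding of $M_\alpha$ into $M_\beta$ that satisfies \eqref{eq:emb}.

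(ii) The sequence $\langle H_\beta(\xi)\mid\xi<\beta\rangle$ lies in $N$. There, $\beta$ is regular and uncountable, and each of these hulls has size less than $\beta$. So unboundedly many limit ordinals $\alpha<\beta$ satisfy $H_\beta(\xi)\cap\beta\subseteq\alpha$ for all $\xi<\alpha$. Those above $\mu$ belong to $C_\beta$.

(iii) Suppose that $T$ is such a set. By uniqueness, the embeddings $j_{\alpha\beta}$ for $\alpha<\beta$ in $T$ commute. Their direct limit is well-founded, because $\nu$ has uncountable cofinality. Let $M$ be its transitive collapse, with limit maps $j_\alpha\colon M_\alpha\to M$. From \eqref{eq:emb}, we get $j_\alpha\restriction\alpha=\id_\alpha$, $j_\alpha(\alpha)=\nu$ and $j_\alpha(B\cap\alpha)=B\cap\nu$. Hence $M$ is a level of $\LL[B\cap\nu]$ in which $\neg\pi(\mu,\nu,B\cap\nu)$ holds. By upward absoluteness, $\nu$ is bad, a contradiction.
\end{proof}

\begin{definition}
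A function $f\colon\delta\to\mu$ is a \emph{certificate for $B$} if $f(\alpha)\neq f(\beta)$ whenever $\beta<\delta$ and $\alpha\in C_\beta$.
\end{definition}

This property is $\Pi_1$ in $\mu$, $f$ and $B$. If $f$ is a certificate for $B$ and $\alpha\leq\delta$, then $f\restriction\alpha$ is a certificate for $B\cap\alpha$.

\begin{lemma}\label{lem:sound}
Let $N$ be an inner model and let $\delta=(\mu^+)^N$. If $N$ contains $B\cap\delta$ and a certificate $f\colon\delta\to\mu$ for $B$, then $\delta$ is good for $B$.
\end{lemma}

\begin{proof}
Otherwise, $C_\delta$ has cardinality $\delta$ in $N$ by Lemma \ref{lem:coherent}(ii). By Lemma \ref{lem:coherent}(i), we have $\alpha\in C_\beta$ for all $\alpha<\beta$ in $C_\delta$. So $f$ injects $C_\delta$ into $\mu$, which is impossible in $N$.
\end{proof}

Conversely, certificates can be forced. The next lemma is a version of known specialization results; see \cite{BMR} for $\mu=\omega$ and \cite{SS,To2} for related results on square sequences. We include the short proof.

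\begin{lemma}\label{lem:special}
Assume that $\mu^{{<}\mu}=\mu$ and that $\mu^+$ is good for $B$. Then some ${<}\mu$-directed closed partial order $\SSS$ with the $\mu^+$-chain condition adds a certificate $f\colon\mu^+\to\mu$ for $B$.
\end{lemma}

\begin{proof}
Let $\SSS$ consist of the partial functions $p$ from $\mu^+$ to $\mu$ of size less than $\mu$ such that $p(\alpha)\neq p(\beta)$ for all $\alpha,\beta\in\dom(p)$ with $\alpha\in C_\beta$. We order $\SSS$ by reverse inclusion. It is ${<}\mu$-directed closed, because $\mu$ is regular. Any ordinal below $\mu^+$ can be added to the domain of a condition by giving it an unused value. So the union of a generic filter is a certificate.

Suppose that $\langle p_\xi\mid\xi<\mu^+\rangle$ enumerates an antichain. Using $\mu^{{<}\mu}=\mu$, we may assume that the domains form a $\Delta$-system with root $r$ and that the conditions agree on $r$. We may also assume that the sets $a_\xi=\dom(p_\xi)\setminus r$ are nonempty and satisfy $\sup a_\xi<\min a_\eta$ for $\xi<\eta$. Then $\xi\leq\min a_\xi$. Incompatibility implies that
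\begin{equation}\label{eq:anti}
\text{for all $\xi<\eta$, there are $\alpha\in a_\xi$ and $\beta\in a_\eta$ with $\alpha\in C_\beta$.}
\end{equation}
Let $S$ be the stationary set of all $\eta<\mu^+$ of cofinality $\mu$ such that $a_\xi\subseteq\eta$ for all $\xi<\eta$.

\begin{claim*}
For every $\eta\in S$, there is $\rho<\eta$ such that $C_\eta\cap a_\xi\neq\emptyset$ whenever $\rho\leq\xi<\eta$.
\end{claim*}

\begin{proof}[Proof of the Claim]
Let $\beta\in a_\eta$. If $C_\beta\cap\eta$ is unbounded in $\eta$, then $\beta=\eta$ or $\eta\in C_\beta$, and in both cases $C_\beta\cap\eta=C_\eta$. Since $|a_\eta|<\mu$, some $\rho<\eta$ satisfies $C_\beta\cap\eta\subseteq\rho$ for all other $\beta\in a_\eta$. If $\rho\leq\xi<\eta$, then $a_\xi\subseteq[\rho,\eta)$, so \eqref{eq:anti} gives an element of $C_\eta\cap a_\xi$.
\end{proof}

By Fodor's Lemma, a single $\rho$ works for all elements of a stationary set $T\subseteq S$. Let $\eta<\eta'$ be in $T$. Then $C_{\eta'}$ meets $a_\xi\subseteq[\xi,\eta)$ whenever $\rho\leq\xi<\eta$. Hence $\eta$ is a limit point of $C_{\eta'}$, and so $\eta\in C_{\eta'}$. This contradicts Lemma \ref{lem:coherent}(iii).
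\end{proof}

\section{\texorpdfstring{From $\Sigma_2$-statements to $\Pi_1$-statements}{From Sigma2-statements to Pi1-statements}}\label{sec:down}

We now prove the main technical result. Let $\gp{\cdot}{\cdot}$ denote G\"odel's pairing function, and let $\mu$ be an infinite cardinal. For a bijection $e$ from $\mu$ onto an ordinal $\kappa$ and a set $A\subseteq\kappa$, define
\[
\rep(e,A)=\{\gp{\xi}{\zeta}\mid\xi,\zeta<\mu\text{, and either }e(\xi)<e(\zeta)\text{ or both }\xi=\zeta\text{ and }e(\xi)\in A\}.
\]
We say that this subset of $\mu$ \emph{represents} $\langle\kappa,A\rangle$. Together with $\mu$, it determines $e$, $\kappa$ and $A$. A set $c$ of ordinals \emph{codes} a nonempty set $x$ if the relation $\{\langle\xi,\zeta\rangle\mid\gp{\xi}{\zeta}\in c\}$, considered on its field, is isomorphic to the $\in$-relation on the transitive closure of $\{x\}$.

Both notions are $\Delta_1$. Since well-foundedness is $\Delta_1$, so are the statements that a set represents some pair and that it codes some set. For $Z\subseteq\mu$, we put
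\[
Z^0=\{\xi\mid2\cdot\xi\in Z\}\quad\text{and}\quad Z^1=\{\xi\mid2\cdot\xi+1\in Z\}.
\]

\begin{theorem}\label{thm:down}
For every $\Pi_1$-formula $\psi(v_0,v_1,v_2)$, there is a $\Pi_1$-formula $\psi^*(v_0,v_1)$ such that $\ZFC$ proves the following for all uncountable cardinals $\mu$.
\begin{enumerate}
\item If $Z\subseteq\mu$ and $\LL[Z]\models\psi^*(\mu,Z)$, then $Z^0$ represents a pair $\langle\kappa,A\rangle$, and there are $\theta<(\mu^{++})^{\LL[Z]}$ and $x$ with $A,x\in\LL_\theta$ and $\LL\models\psi(\kappa,A,x)$.
\item Assume that $\mu^{{<}\mu}=\mu$ and that $a\subseteq\mu$ represents $\langle\kappa,A\rangle$. If $\theta<\mu^{++}$, $A,x\in\LL_\theta$ and $\LL\models\psi(\kappa,A,x)$, then some ${<}\mu$-directed closed partial order with the $\mu^+$-chain condition forces that there is $Z\subseteq\mu$ with $Z^0=a$ and $\LL[Z]\models\psi^*(\mu,Z)$.
\end{enumerate}
\end{theorem}

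\begin{proof}
We apply Section \ref{sec:coherent} to a $\Pi_1$-formula $\pi(\mu,\beta,B)$, in which $\beta$ plays no role, that expresses the following:
\begin{quote}
The set $B\cap\mu$ represents a pair $\langle\kappa,A\rangle$, the set $\{\xi\mid\mu+\xi\in B\}$ codes a pair $\langle\LL_\theta,x\rangle$ with $A,x\in\LL_\theta$, and $\LL\models\psi(\kappa,A,x)$.
\end{quote}

Next, we describe the decoding. Let $F$ be a function from an ordinal to $\mu$. It determines a set $B_F\subseteq\dom(F)$ and a function $f_F\colon\dom(F)\to\mu$ by
\[
F(\alpha)=\begin{cases}2\cdot f_F(\alpha)+1&\text{if }\alpha\in B_F,\\ 2\cdot f_F(\alpha)&\text{otherwise.}\end{cases}
\]
Let $y(F)$ be the least subset of $\mu$ in the canonical well-ordering of $\LL[F]$ that represents $\langle\mu+\dom(F),\emptyset\rangle$, if there is one. Thus $y(F)$ exists exactly if $\dom(F)$ has cardinality at most $\mu$ in $\LL[F]$. The statement $y=y(F)$ is $\Sigma_1$ in $\mu$, $y$ and $F$. It is absolute between inner models and forcing extensions containing these sets.

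Let $z$ be a function with values in $\mu$ and let $y\subseteq\mu$. We write $\lim_yz=\eta$ if $z(\zeta,y\cap\zeta)$ is defined and equal to $\eta$ for all sufficiently large $\zeta<\mu$. Call $F$ a \emph{run} of $z$ if for every $\alpha\in\dom(F)$, the set $y=y(F\restriction\alpha)$ exists and $F(\alpha)=\lim_yz$. Being a run is a $\Sigma_1$-property. By induction, any two runs of $z$ agree on their common domain. Every run has length at most $\mu^+$, so $z$ has a longest run.

Let $\psi^*(\mu,Z)$ state that $Z^1$ codes a function $z$ with values in $\mu$ and that every run $F$ of $z$ has the following properties:
\begin{enumerate}[label=(\alph*)]
\item If $y(F)$ exists, then $\lim_{y(F)}z$ exists.
\item $B_F\cap\mu=Z^0\cap\dom(F)$.
\item $f_F$ is a certificate for $B_F$.
\end{enumerate}
Each of these properties is $\Pi_1$, and the quantification is over objects with $\Sigma_1$-definitions. So $\psi^*$ is $\Pi_1$.

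(i) Work in $\LL[Z]$. Let $F$ be the longest run of the function coded by $Z^1$, and let $\delta=\dom(F)$. By (a) and the maximality of $F$, the set $y(F)$ does not exist. So $\delta$ has cardinality greater than $\mu$ in $\LL[F]$. On the other hand, each $\alpha<\delta$ has cardinality at most $\mu$ in $\LL[F\restriction\alpha]\subseteq\LL[F]$. Therefore
\[
\delta=(\mu^+)^{\LL[F]}\leq(\mu^+)^{\LL[Z]}.
\]
By (c) and Lemma \ref{lem:sound} with $N=\LL[F]$, the ordinal $\delta$ is good for $B_F$. By (b), we have $B_F\cap\mu=Z^0$. The definition of $\pi$ now provides $\kappa$, $A$, $\theta$ and $x$. Since $\LL_\theta$ is coded by a subset of $\delta$, we have $\theta<(\mu^{++})^{\LL[Z]}$.

(ii) Choose $B\subseteq\mu^+$ such that $B\cap\mu=a$ and $\{\xi\mid\mu+\xi\in B\}$ codes $\langle\LL_\theta,x\rangle$. Then $\mu^+$ is good for $B$. Force with the partial order $\SSS$ of Lemma \ref{lem:special} to obtain a certificate $f\colon\mu^+\to\mu$ for $B$, and work in this extension. The cardinal $\mu^+$ is preserved and $\mu^{{<}\mu}=\mu$ still holds.

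Let $F\colon\mu^+\to\mu$ be the function with $B_F=B$ and $f_F=f$. Let $\delta\leq\mu^+$ be least such that $y(F\restriction\delta)$ does not exist. The sets $y_\alpha=y(F\restriction\alpha)$ for $\alpha<\delta$ are pairwise distinct, since they represent different pairs.

Let $\DDD$ consist of all $u\subseteq\delta\times\mu$ of size less than $\mu$ such that
\[
F(\alpha)\neq F(\beta)\ \Longrightarrow\ y_\alpha\cap\max(\xi,\zeta)\neq y_\beta\cap\max(\xi,\zeta)
\]
for all $\langle\alpha,\xi\rangle,\langle\beta,\zeta\rangle\in u$. Ordered by reverse inclusion, $\DDD$ is ${<}\mu$-directed closed.

\begin{claim*}
$\DDD$ is $\mu$-linked. For each $\alpha<\delta$, the conditions containing a pair $\langle\alpha,\xi\rangle$ are dense.
\end{claim*}

\begin{proof}[Proof of the Claim]
Given $u\in\DDD$, choose $\varepsilon<\mu$ above all second coordinates in $u$. Assign to $u$ the ordinal $\varepsilon$ and the set
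\[
\{\langle\xi,F(\alpha),y_\alpha\cap\varepsilon\rangle\mid\langle\alpha,\xi\rangle\in u\}.
\]
There are only $\mu$ possibilities for these data. Suppose that $u$ and $u'$ have the same data, and let $\langle\alpha,\xi\rangle\in u$ and $\langle\beta,\zeta\rangle\in u'$ satisfy $F(\alpha)\neq F(\beta)$. There is $\langle\beta',\zeta\rangle\in u$ with $F(\beta')=F(\beta)$ and $y_{\beta'}\cap\varepsilon=y_\beta\cap\varepsilon$. For $m=\max(\xi,\zeta)<\varepsilon$, we get $y_\alpha\cap m\neq y_{\beta'}\cap m=y_\beta\cap m$. So $u\cup u'$ is a condition.

For density, let $u\in\DDD$ and $\alpha<\delta$. Choose $\xi<\mu$ such that $y_\alpha\cap\xi\neq y_\beta\cap\xi$ for all first coordinates $\beta\neq\alpha$ in $u$. Then $u\cup\{\langle\alpha,\xi\rangle\}$ is a condition.
\end{proof}

Let $G$ be $\DDD$-generic. In the extension, define
\[
z(\zeta,y_\alpha\cap\zeta)=F(\alpha)\qquad\text{whenever }\langle\alpha,\xi\rangle\in\textstyle\bigcup G\text{ and }\xi\leq\zeta<\mu.
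\]
The definition of $\DDD$ ensures that $z$ is a function, and density gives $\lim_{y_\alpha}z=F(\alpha)$ for all $\alpha<\delta$. Hence the runs of $z$ are exactly the functions $F\restriction\alpha$ with $\alpha\leq\delta$.

Since $\mu^{{<}\mu}=\mu$, the transitive closure of $z$ has size at most $\mu$. So there is $Z\subseteq\mu$ such that $Z^0=a$ and $Z^1$ codes $z$. Every run satisfies (a) by the choice of $\delta$, and it satisfies (b) and (c) by the choice of $B$ and $f$. Thus $\psi^*(\mu,Z)$ holds in the extension. As a $\Pi_1$-statement, it also holds in $\LL[Z]$. The iteration $\SSS*\dot{\DDD}$ is ${<}\mu$-directed closed and has the $\mu^+$-chain condition, so it is as required.
\end{proof}

\section{Fragments of the Proper Forcing Axiom}\label{sec:PFA}

To prove Theorems \ref{thm:cc} and \ref{thm:pres}, we use Section \ref{sec:coherent} a second time, now with $\mu=\omega$. This lets a forcing axiom reflect the $\Pi_1$-statements produced by Theorem \ref{thm:down}. In this section, $\kappa$ denotes the cardinal $\omega_2$ of the ground model.

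\begin{lemma}\label{lem:FA}
Let $A\subseteq\kappa$ and let $\chi(v_0,v_1)$ be a $\Pi_1$-formula. Suppose that a $\sigma$-closed partial order $\PPP$ forces that there is $Z\subseteq\omega_1$ such that $Z^0$ represents $\langle\kappa,A\rangle$ and $\LL[Z]\models\chi(\omega_1,Z)$. Assume $\PFA(\Gamma)$ for a class $\Gamma$ that contains $\PPP*\dot{\QQQ}$ for every $\PPP$-name $\dot{\QQQ}$ for a c.c.c.\ partial order.

Then there are $\bar\kappa\in[\omega_1,\kappa)$ and $\bar{Z}\subseteq\omega_1$ such that $\bar{Z}^0$ represents $\langle\bar\kappa,A\cap\bar\kappa\rangle$ and $\LL[\bar{Z}]\models\chi(\omega_1,\bar{Z})$.
\end{lemma}

\begin{proof}
Apply Section \ref{sec:coherent} with $\mu=\omega$ and with $\chi(v_1,v_2)$ as the formula $\pi(v_0,v_1,v_2)$. Let $\dot{Z}$ and $\dot{e}$ be $\PPP$-names for a set $Z$ as above and for the bijection $e\colon\omega_1\to\kappa$ with $Z^0=\rep(e,A)$. Then $\omega_1$ is forced to be good for $\dot{Z}$. By Lemma \ref{lem:special}, there is a name $\dot{\SSS}$ for a c.c.c.\ partial order that adds a certificate $\dot{f}\colon\omega_1\to\omega$ for $\dot{Z}$. The iteration $\PPP*\dot{\SSS}$ is proper and belongs to $\Gamma$.

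Fix surjections $s_\eta\colon\omega_1\to\eta$ for $0<\eta<\kappa$. Consider the following subsets of $\PPP*\dot{\SSS}$.
\begin{itemize}
\item For $\beta<\omega_1$, the set of conditions that decide $\dot{e}(\beta)$ and $\dot{f}(\beta)$ and force $\dot{Z}\cap\beta$ to equal a specific ground model set.
\item For $\xi,\zeta<\omega_1$, the set of conditions that force $\dot{e}(\xi)=\eta$ for some $\eta$ and, if $\eta>0$, force $\dot{e}(\xi')=s_\eta(\zeta)$ for some specific $\xi'$.
\end{itemize}
These sets are dense, because $\PPP$ is $\sigma$-closed and $\dot{Z}$ is a $\PPP$-name. Let $g$ be a filter meeting all of them. Define $\bar{Z}\subseteq\omega_1$, $\bar{e}\colon\omega_1\to\kappa$ and $\bar{f}\colon\omega_1\to\omega$ according to the decisions made by conditions in $g$.

Any finitely many of these decisions are made by a single condition, so $\bar{e}$ is injective. By the second family of dense sets, its range is an ordinal $\bar\kappa$. This ordinal has cardinality $\aleph_1$, and $\bar{Z}^0=\rep(\bar{e},A\cap\bar\kappa)$.

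Suppose that $\beta<\omega_1$ and $\alpha\in C_\beta$, where $C_\beta$ is computed from $\bar{Z}$. Some condition in $g$ forces $\dot{Z}\cap\beta=\bar{Z}\cap\beta$, $\dot{f}(\alpha)=\bar{f}(\alpha)$ and $\dot{f}(\beta)=\bar{f}(\beta)$. By absoluteness, it forces that $\alpha$ belongs to the set $C_\beta$ computed from $\dot{Z}$. Hence $\bar{f}(\alpha)\neq\bar{f}(\beta)$. So $\bar{f}$ is a certificate for $\bar{Z}$, and Lemma \ref{lem:sound} with $N=\VV$ shows that $\LL[\bar{Z}]\models\chi(\omega_1,\bar{Z})$.
\end{proof}

Let $\CCC=\Col(\omega_1,\cont)$. This partial order is $\sigma$-closed and has size $\cont$. It forces $\mathrm{CH}$, and it turns the ground model's $\cont^+$ into $\omega_2$. Since $\PFA(\cont^+\cc)$ implies $\mathrm{MA}_{\aleph_1}$, it implies $\kappa\leq\cont$, and then $\CCC$ collapses $\kappa$ to $\omega_1$. The next lemma is of a familiar kind, and it follows quickly from Lemma \ref{lem:FA}.

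\begin{lemma}\label{lem:inacc}
Assume $\PFA(\cont^+\cc)$. For every $Y\subseteq\omega_1$, the model $\LL[Y]$ has a cardinal strictly between $\omega_1$ and $\kappa$. In particular, $\kappa$ is inaccessible in $\LL$.
\end{lemma}

\begin{proof}
Let $\chi(\mu,Z)$ be the $\Pi_1$-statement that $Z^0$ represents a pair $\langle\kappa',A'\rangle$ such that $\kappa'>\mu$ and $\kappa'$ is a cardinal in $\LL[A']$. The hypotheses of Lemma \ref{lem:FA} hold for $\PPP=\CCC$ and $A=Y$. We obtain $\bar\kappa\in(\omega_1,\kappa)$ that is a cardinal in $\LL[Y\cap\bar\kappa]=\LL[Y]$.

Given $\rho\in[\omega_1,\kappa)$, apply this to a set $Y$ that represents $\langle\rho,\emptyset\rangle$. We get an $\LL$-cardinal between $\rho$ and $\kappa$. So $\kappa$ is a regular limit cardinal in $\LL$, and hence inaccessible there.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:cc} and \ref{thm:pres}]
Both axioms imply $\PFA(\cont^+\cc)$, so $\kappa$ is inaccessible in $\LL$. By Lemma \ref{lem:refl}, it suffices to prove $\Refl(\kappa,\theta)$ in the following two cases:
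\begin{enumerate}[label=(\Alph*)]
\item $\PFA(\cont^+\cc)$ holds and $\kappa<\theta<(\kappa^{++})^\LL$.
\item $\PFA(\cont^+\pres)$ holds and $\theta>\kappa$ is arbitrary.
\end{enumerate}
Fix a $\Pi_1$-formula $\psi$ and $A,x\in\LL_\theta$ with $A\subseteq\kappa$ and $\LL\models\psi(\kappa,A,x)$. Let $\lambda=\cont^+$.

In case (A), put $\PPP_0=\CCC$ and note that $\theta<\kappa^{++}\leq\lambda^+$. In case (B), we may assume $\theta\geq\lambda$, and we let $\PPP_0$ be $\CCC$ followed by the ${<}\lambda$-closed collapse $\Col(\lambda,\theta)$ of the $\CCC$-extension. In both cases, $\PPP_0$ is $\sigma$-closed and forces
\[
\mathrm{CH},\qquad|\kappa|=\omega_1,\qquad\lambda=\omega_2\qquad\text{and}\qquad\theta<\omega_3.
\]

In the $\PPP_0$-extension, choose $a\subseteq\omega_1$ that represents $\langle\kappa,A\rangle$, and apply Theorem \ref{thm:down}(ii) with $\mu=\omega_1$. This gives a name $\dot{\PPP}_1$ for a $\sigma$-closed partial order with the $\lambda$-chain condition. The iteration $\PPP=\PPP_0*\dot{\PPP}_1$ is $\sigma$-closed. It forces that there is $Z\subseteq\omega_1$ such that $Z^0$ represents $\langle\kappa,A\rangle$ and $\LL[Z]\models\psi^*(\omega_1,Z)$.

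Let $\dot{\QQQ}$ be a $\PPP$-name for a c.c.c.\ partial order. Then $\PPP*\dot{\QQQ}$ has the $\lambda$-chain condition in case (A), and it is $\lambda$-preserving in case (B). So Lemma \ref{lem:FA} applies. It yields $\bar\kappa<\kappa$ and $\bar{Z}\subseteq\omega_1$ such that $\bar{Z}^0$ represents $\langle\bar\kappa,A\cap\bar\kappa\rangle$ and $\LL[\bar{Z}]\models\psi^*(\omega_1,\bar{Z})$.

By Theorem \ref{thm:down}(i), there are $\bar\theta$ and $\bar{x}\in\LL_{\bar\theta}$ with $\LL\models\psi(\bar\kappa,A\cap\bar\kappa,\bar{x})$ such that $\bar\theta$ injects into the least cardinal of $\LL[\bar{Z}]$ above $\omega_1$. By Lemma \ref{lem:inacc}, this cardinal is less than $\kappa$. Hence $|\bar\theta|\leq\aleph_1$, and so $\bar{x}\in\LL_\kappa$. This proves $\Refl(\kappa,\theta)$.
\end{proof}

The remaining fragment considered in \cite{HJ1} is much weaker. We use two facts about the \emph{Bounded Proper Forcing Axiom}. By \cite{Ba}, $\BPFA$ implies that every $\Sigma_1$-statement with parameters in $\HH{\omega_2}$ that is forced by a proper partial order is true. By \cite{GS}, $\BPFA$ can be forced from an inaccessible cardinal $\nu$ with $\VV_\nu\prec_{\Sigma_2}\VV$. Such cardinals relativize to $\LL$, and their consistency strength is below that of a Mahlo cardinal.

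\begin{proposition}\label{prop:aleph2}
If $\BPFA$ holds and $0^\#$ does not exist, then $\PFA(\aleph_2\pres)$ holds. Hence this axiom has lower consistency strength than a Mahlo cardinal.
\end{proposition}

\begin{proof}
Let $\PPP$ be a proper, $\aleph_2$-preserving partial order on an ordinal, and let $D_\xi\subseteq\PPP$ be dense for $\xi<\omega_1$. If $G$ is $\PPP$-generic, then $\VV[G]$ contains a directed set $S\subseteq G$ of size at most $\aleph_1$ that meets every $D_\xi$. Set forcing does not add $0^\#$. So Jensen's Covering Theorem (see \cite[Chapter 18]{Jech}) gives a constructible set $Y$ with $S\subseteq Y\subseteq\PPP$ that has size at most $\aleph_1$ in $\VV[G]$. Since $\omega_2^\VV$ is preserved, $Y$ has size at most $\aleph_1$ in $\VV$.

Some condition therefore forces that $Y$ has a directed subset meeting every $D_\xi\cap Y$. After copying $Y$ into $\omega_1$, this is a $\Sigma_1$-statement with a parameter in $\HH{\omega_2}^\VV$. By $\BPFA$, such a subset exists in $\VV$, and it generates the required filter. The last assertion follows by forcing $\BPFA$ over $\LL$.
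\end{proof}

\section{Indestructible weak compactness}\label{sec:wc}

At a weakly compact cardinal, $\Pi^1_1$-indescribability (see \cite[Chapter 17]{Jech}) takes over the role of Lemma \ref{lem:FA}.

\begin{proof}[Proof of Theorem \ref{thm:wc}]
By Lemma \ref{lem:refl}, it suffices to prove $\Refl(\kappa,\theta)$ for $\kappa<\theta<\kappa^{++}$ in case (i), and for all $\theta>\kappa$ in case (ii). Fix a $\Pi_1$-formula $\psi$ and $A,x\in\LL_\theta$ with $A\subseteq\kappa$ and $\LL\models\psi(\kappa,A,x)$.

If $\theta\geq\kappa^{++}$, which only happens in case (ii), first force with $\Col(\kappa^+,\theta)$. Then force with the partial order given by Theorem \ref{thm:down}(ii) for $\mu=\kappa$ and $a=\rep(\id_\kappa,A)$. The whole forcing is ${<}\kappa$-directed closed and $\kappa^+$-preserving, and in case (i) it has the $\kappa^+$-chain condition. So $\kappa$ is weakly compact in the extension. Work there, and fix $Z\subseteq\kappa$ with $Z^0=a$ and $\LL[Z]\models\psi^*(\kappa,Z)$.

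Let $\alpha$ be inaccessible and $W\subseteq\alpha$. By condensation, $\LL[W]\models\psi^*(\alpha,W)$ holds if and only if $\psi^*(\alpha,W)$ holds in $\LL_\gamma[W]$ for all $\gamma\in(\alpha,\alpha^+)$. This is expressed by a single $\Pi^1_1$-sentence over $\langle\VV_\alpha,\in,W\rangle$. Since $\kappa$ is $\Pi^1_1$-indescribable, there is an inaccessible $\alpha<\kappa$ with
\[
\LL[Z\cap\alpha]\models\psi^*(\alpha,Z\cap\alpha).
\]
The set $(Z\cap\alpha)^0=a\cap\alpha=\rep(\id_\alpha,A\cap\alpha)$ represents $\langle\alpha,A\cap\alpha\rangle$. Theorem \ref{thm:down}(i) with $\mu=\alpha$ now yields $\bar\theta<\alpha^{++}<\kappa$ and $\bar{x}\in\LL_{\bar\theta}$ with $\LL\models\psi(\alpha,A\cap\alpha,\bar{x})$. This conclusion only concerns $\LL$, so it also holds in the ground model.
\end{proof}

\end{document}
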